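\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title[Stationary measures on hulls of model sets]{Stationary measures on hulls of model sets:\\ Singular random walks and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

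\begin{abstract}
Bj\"orklund, Hartnick and Pogorzelski proved that the punctured hull of a regular model set in a locally compact second countable group carries only one $\mu$-stationary probability measure if $\mu$ is generating and absolutely continuous. We show that a connected group allows the hypothesis of absolute continuity to be dropped if and only if it is amenable. In the amenable case no regularity or moment condition on $\mu$ is needed. In the non-amenable case uniqueness fails, for every such model set, for some symmetric measure of full support and finite entropy. In particular, the theorem of Benoist and Quint on stationary measures on $G/\Gamma$ is false without a moment assumption. Our results hold for all Jordan measurable windows with non-empty interior.
\end{abstract}
\maketitle

\section{Introduction}

Model sets were introduced by Meyer \cite{Meyer} and have become the standard examples of aperiodic order. In abelian groups their diffraction theory rests on the unique ergodicity of their hulls \cite{Schlottmann}. Bj\"orklund, Hartnick and Pogorzelski \cite[Theorem 1.1]{BHP} extended this property to regular model sets in all locally compact second countable (lcsc) groups. They proved more: the invariant measure is the only stationary measure of any random walk whose step distribution is generating and absolutely continuous.

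Their argument smoothes the stationary measure by means of the step distribution. It therefore says nothing about singular random walks, such as those driven by finitely many elements which generate a dense subgroup. The aims of this article are
\begin{enumerate}
\item to prove uniqueness for all generating random walks on connected amenable groups;
\item to show that no other connected group containing a model set has this property;
\item to remove, for arbitrary groups, the auxiliary hypotheses on the window.
\end{enumerate}

\subsection{Model sets and stationary measures}
Let $G$ and $H$ be lcsc groups, and let $\Gamma<G\times H$ be a lattice whose projection to $G$ is injective and whose projection to $H$ is dense. Let $W\subset H$ be relatively compact, with non-empty interior $W^\circ$ and Haar-null boundary. We call
\[
P_0:=\pi_G(\Gamma\cap(G\times W))
\]
a \emph{Jordan model set}. Lattices in $G$ arise when $H$ is trivial. We put
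\[
Y:=(G\times H)/\Gamma,\qquad W':=\overline{W^\circ},\qquad K_W:=\{k\in H\mid kW'=W'\}.
\]
The group $K_W$ is compact. The regular model sets of \cite{BHP} are the Jordan model sets for which $W=W'$, $K_W=\{e\}$ and $\partial W\cap\pi_H(\Gamma)=\emptyset$. The \emph{hull} $X$ of $P_0$ is the closure of $\{gP_0\mid g\in G\}$ in the compact space of closed subsets of $G$ with the Chabauty--Fell topology. The \emph{punctured hull} is $X^\times:=X\setminus\{\emptyset\}$.

A probability measure $\mu$ on $G$ is \emph{adapted} if its support generates a dense subgroup, and \emph{spread out} if some convolution power of it is not singular with respect to Haar measure. A probability measure $\lambda$ on a $G$-space is \emph{$\mu$-stationary} if $\mu*\lambda=\lambda$. The space is \emph{uniquely $\mu$-stationary} if it carries exactly one such measure.

\subsection{The amenability dichotomy}
The following theorem contains the measure-theoretic assertions of \cite[Theorem 1.1]{BHP}, which fall under case (a).

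\begin{theorem}[Punctured hulls of Jordan model sets]\label{MainPos}
Let $P_0$ be a Jordan model set in a lcsc group $G$. Then $X^\times$ carries a unique $G$-invariant probability measure $\nu$, and $(X^\times,\nu)$ is measurably $G$-isomorphic to $K_W\backslash Y$ with the image of Haar measure. If $\mu$ is adapted, then $\nu$ is the only $\mu$-stationary probability measure on $X^\times$ in each of the following cases.
\begin{enumerate}[(a)]
\item $\mu$ is spread out.
\item $G$ has a basis of conjugation-invariant identity neighbourhoods.
\item $G$ is a connected Lie group with reductive Lie algebra, and $\int\log\|\Ad g\|\,d\mu(g)<\infty$.
\item $G$ is connected and amenable.
\end{enumerate}
\end{theorem}

The main case is (d), in which nothing beyond adaptedness is asked of $\mu$. It has the following converse.

\begin{theorem}[Non-invariant stationary measures]\label{MainNeg}
Let $P_0$ be a Jordan model set in a connected non-amenable lcsc group $G$. There is a symmetric, purely atomic probability measure $\mu$ of finite Shannon entropy with $\supp\mu=G$ such that $X^\times$ carries a non-atomic $\mu$-stationary probability measure which is singular with respect to $\nu$.
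\end{theorem}

\begin{corollary}[Amenability dichotomy]\label{Dichotomy}
The punctured hull of a Jordan model set in a connected lcsc group $G$ is uniquely $\mu$-stationary for every adapted $\mu$ if and only if $G$ is amenable.
\end{corollary}

Both implications fail for disconnected groups. Non-amenable discrete groups are covered by case (a), and in the other direction we have the following example.

\begin{example}[A disconnected amenable group]
The hull of the lattice $\Z$ in $(\Z/2\Z)^{\Z}\rtimes\Z$ is $\{0,1\}^{\Z}$. Let $s$ be the right shift and let $b$ flip the coordinate $0$. Then $\mu=\frac12(\delta_s+\delta_{bs})$ is adapted. The measure under which the negative coordinates vanish and the others are independent and uniform is $\mu$-stationary, but not invariant.
\end{example}

Two questions are left open here. We do not know whether a finite first moment suffices for connected groups which are neither amenable nor reductive. Also, our proof of Theorem \ref{MainNeg} gives no bound on the tail of $\mu$, so it does not decide whether the first moment in (c) can be replaced by a weaker moment.

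\subsection{Relation to random walks on homogeneous spaces}
The question of when stationary measures are invariant was raised by Furstenberg \cite{Furstenberg}. Let $\Gamma$ be a lattice in a connected simple Lie group $G$. Benoist and Quint \cite{BQ1} proved that Haar measure is the only non-atomic $\mu$-stationary probability measure on $G/\Gamma$ if $\supp\mu$ is compact and generates a Zariski dense subgroup. Their theory (see also \cite{BQ2}) was extended to measures of finite first moment by Eskin and Lindenstrauss \cite{EL} and by B\'enard and de Saxc\'e \cite{BdS}. Case (c) above is a short deduction from these works. For trivial $H$, Theorem \ref{MainNeg} shows that the moment hypothesis cannot simply be omitted from them.

\begin{corollary}[The Benoist--Quint theorem needs a moment condition]
Let $\Gamma$ be a lattice in a connected non-compact simple Lie group $G$. For some symmetric probability measure $\mu$ of finite entropy with $\supp\mu=G$, there is a non-atomic $\mu$-stationary probability measure on $G/\Gamma$ which is singular with respect to Haar measure.
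\end{corollary}

Our construction combines theorems of Ratner \cite{Ratner} and Shah \cite{Shah} with the observation that suitable heavy-tailed sequences eventually have no ties among their records. This use of records is due to Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}; see also \cite{EK}.

Cases (a) and (b) use variants of the smoothing argument of \cite{BHP}. Spread out walks on homogeneous spaces are studied in depth by Prohaska \cite{Prohaska}. Our passage between $Y$ and $X^\times$ follows the approach of Keller and Richard \cite{KR1,KR2} in the abelian case.

Case (d) is not a consequence of a general property of amenable groups. The action on $Y$ need not be distal, and groups such as ${\rm Sol}$ have non-trivial boundaries with possibly singular harmonic measures \cite{BT}. B\'enard and Frisch \cite{BF} have recently shown that even nilpotent Lie groups can carry non-constant bounded harmonic functions for singular adapted measures. We do not identify the Poisson boundary. We show instead that every eigenvalue of the nilradical on it can be contracted to zero by the group, which is impossible for a non-zero character defined by a cocompact lattice. A commutator argument in the style of Parry \cite{Parry} then handles the higher terms of the central series.

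\subsection{Organization of the article}
Section \ref{SecHull} reduces both theorems to statements about $Y$ and proves Theorem \ref{MainPos} apart from case (d). That case is proved in Section \ref{SecAmenable}. Theorem \ref{MainNeg} is proved in Section \ref{SecNonAmenable}, which is independent of Section \ref{SecAmenable}.

\subsection{Notational conventions}
We write $m_G$ for a left Haar measure on $G$ and $m_Y$ for the invariant probability measure on a finite volume homogeneous space $Y$. The base point of such a space is $y_0$. We put $[a,b]:=aba^{-1}b^{-1}$ and $\ee(t):=\exp(2\pi it)$. Stationary measures are probability measures unless stated otherwise.

\section{Hulls and parameter spaces}\label{SecHull}

\subsection{Stationary measures on parameter spaces}
By a \emph{parameter space} for $G$ we mean a space $Y=(G\times H)/\Gamma$, where $H$ is lcsc and $\Gamma$ is a lattice with dense projection to $H$. We do not require $\Gamma$ to inject into $G$, so that we are free to pass to quotients. Density implies that $G$ acts minimally on $Y$ and ergodically on $(Y,m_Y)$.

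\begin{lemma}[Lifting]\label{Lift}
Let $q:Z\to Z'$ be a continuous, proper and surjective $G$-map of lcsc $G$-spaces. Every $\mu$-stationary measure on $Z'$ is the image of a $\mu$-stationary measure on $Z$.
\end{lemma}

\begin{proof}
The probability measures on $Z$ with a given image form a non-empty closed convex set. It is tight, hence compact. If the image is stationary, then convolution with $\mu$ is a continuous affine self-map of this set, and so has a fixed point.
\end{proof}

\begin{lemma}[Smoothing]\label{Smooth}
Let $\mu$ be adapted and let $\lambda$ be a $\mu$-stationary measure on a parameter space $Y$. Each of the following conditions implies $\lambda=m_Y$.
\begin{enumerate}[(i)]
\item $\lambda\ll m_Y$.
\item There is a closed subgroup $A<G\times H$, normalized by $G$ and with a basis of identity neighbourhoods invariant under conjugation by $G$, such that $\lambda$ vanishes on all $A$-invariant $m_Y$-null Borel sets.
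\item $\mu$ is spread out, or $G$ has a basis of conjugation-invariant identity neighbourhoods.
\end{enumerate}
\end{lemma}

If $A\backslash Y$ is Hausdorff, then the vanishing condition in (ii) holds as soon as $\lambda$ and $m_Y$ have the same image in $A\backslash Y$.

\begin{proof}
(i) Let $\phi$ be the density of $\lambda$ and $\phi_t:=\min(\phi,t)$. Then $\mu*\phi_t\le\phi_t$, and equality holds because the integrals agree. By strict convexity of the $L^2$-norm, $\phi_t$ is fixed by $\mu$-almost every $g$. Its stabilizer is closed, hence equal to $G$. So $\phi_t$ is constant for every $t$, and $\phi=1$.

(ii) Let $\rho$ be the normalized restriction of $m_A$ to a compact identity neighbourhood invariant under conjugation by $G$. Then $\rho$ is invariant under these conjugations, so $\rho*\lambda$ is stationary. If $B$ is an $m_Y$-null Borel set, then
\[
\{y\in Y\mid m_A(\{a\in A\mid ay\in B\})>0\}
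\]
is $A$-invariant, and $m_Y$-null by Fubini's theorem. Hence $\rho*\lambda(B)=0$. By (i) we have $\rho*\lambda=m_Y$, and we let $\rho\to\delta_e$.

(iii) If $\mu$ is spread out, then the mass of the singular part of $\mu^{*n}$ tends to $0$. For a probability measure $\rho\ll m_H$, the stationary measure $\rho*\lambda=(\mu^{*n}\otimes\rho)*\lambda$ is therefore absolutely continuous, and we conclude as before. In the second case apply (ii) with $A=G\times H$.
\end{proof}

\subsection{From the parameter space to the hull}

\begin{proposition}[Transfer principle]\label{Transfer}
Let $P_0$ be a Jordan model set. Then $X^\times$ has a unique invariant probability measure $\nu$, and $(X^\times,\nu)$ is measurably $G$-isomorphic to $K_W\backslash Y$. If $\mu$ is adapted, then $X^\times$ is uniquely $\mu$-stationary if and only if $Y$ is.
\end{proposition}

\begin{proof}
Regard $y\in Y$ as a subset of $G\times H$, and put $P_B(y):=\pi_G(y\cap(G\times B))$ for $B\subset H$. Consider the $G$-invariant set
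\[
Z:=\{(y,P)\in Y\times X\mid P_{W^\circ}(y)\subset P\subset P_{\overline W}(y)\}.
\]
It contains $(y_0,P_0)$. It is contained in $Y\times X^\times$, since $P_{W^\circ}(y)\neq\emptyset$ by density of $\pi_H(\Gamma)$.

To see that $Z$ is closed in $Y\times X$, let $(l_ny,P_n)\in Z$ with $l_n\to e$ in $G\times H$ and $P_n\to P$. If $z\in y\cap(G\times W^\circ)$, then $\pi_G(l_nz)\in P_n$ for large $n$, so $\pi_G(z)\in P$. If $x\in P$, then there are $(x_n,w_n)\in l_ny$ with $x_n\to x$ and $w_n\in\overline W$. Any accumulation point $w$ of $(w_n)$ satisfies $(x,w)\in y$. Thus $(y,P)\in Z$.

The projection $Z\to Y$ is proper since $X$ is compact, and it is surjective by minimality. The members of a compact subset of $X^\times$ all meet one compact set $C\subset G$, and the corresponding parameters $y$ lie in $(C\times\overline W)y_0$. So the projection $Z\to X^\times$ is proper as well. Its image is closed and contains the orbit of $P_0$, so it is surjective.

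The invariant set $Y^{\rm ns}:=\{y\mid y\cap(G\times\partial W)=\emptyset\}$ is conull, and the only point of $Z$ above $y\in Y^{\rm ns}$ is $(y,P_{W'}(y))$. Hence $m_Y$ has a unique lift to $Z$, whose image $\nu:=(P_{W'})_*m_Y$ is an invariant measure on $X^\times$. If $Y$ is uniquely $\mu$-stationary, then by Lemma \ref{Lift} every $\mu$-stationary measure on $X^\times$ equals $\nu$. Taking $\mu$ adapted and absolutely continuous, we see that $\nu$ is the only invariant probability measure.

We claim that $(y,P),(y',P)\in Z$ implies $y'\in K_Wy$. After a translation we have $e\in P$, so that $y=(e,h)\Gamma$ and $y'=(e,h')\Gamma$ for some $h,h'\in H$. If $\gamma\in\Gamma$ and $h\pi_H(\gamma)\in W^\circ$, then $\pi_G(\gamma)\in P$, and injectivity of $\pi_G|_\Gamma$ gives $h'\pi_H(\gamma)\in\overline W$. By density, $k:=h'h^{-1}$ satisfies $kW^\circ\subset\overline W$. The open set $kW^\circ\setminus W'$ lies in the null set $\partial W$, so it is empty. Thus $kW'\subset W'$, and by symmetry $k\in K_W$.

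By the claim, $Z$ defines a continuous $G$-map $\beta:X^\times\to K_W\backslash Y$. The Borel map $P_{W'}$ is $K_W$-invariant, and $\beta(P_{W'}(y))=K_Wy$ for $y\in Y^{\rm ns}$. So $\beta$ is the required isomorphism.

Finally, suppose that $X^\times$ is uniquely $\mu$-stationary and let $\lambda$ be $\mu$-stationary on $Y$. A stationary lift of $\lambda$ to $Z$ projects to $\nu$. Hence $\lambda$ and $m_Y$ have the same image $\beta_*\nu$ in $K_W\backslash Y$. Lemma \ref{Smooth}(ii) with $A=\{e\}\times K_W$ gives $\lambda=m_Y$.
\end{proof}

Together with Lemma \ref{Smooth}(iii), this proves Theorem \ref{MainPos} except for cases (c) and (d).

\subsection{Reduction to Lie groups}

\begin{lemma}[Lie factors]\label{Lie}
Let $Y$ be a parameter space for a connected group $G$. There are parameter spaces $Y_n=(G_n\times H_n)/\Gamma_n$ and proper surjective $G$-maps $Y\to Y_n$ with the following properties. The groups $G_n$ and $H_n$ are connected Lie groups. The group $G_n$ is the quotient of $G$ by a compact normal subgroup, which is trivial if $G$ is a Lie group. A probability measure on $Y$ is determined by its images in the $Y_n$.
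\end{lemma}

\begin{proof}
If $H'<H$ is an open subgroup, then $G\times H'$ is transitive on $Y$ and $\Gamma\cap(G\times H')$ projects densely to $H'$. So we may replace $H$ by any open subgroup, and assume that $H$ is almost connected. By the Gleason--Yamabe theorem, $G$ and $H$ have compact normal subgroups $C_n$ and $C_n'$ which shrink to the identity and have Lie quotients. Put $Y_n:=(C_n\times C_n')\backslash Y$. This is a parameter space for $G/C_n$, in which we may replace $H/C_n'$ by its identity component. By uniform continuity, $\bigcup_nC_c(Y_n)$ is dense in $C_0(Y)$.
\end{proof}

We will use two classical facts about a lattice $\Gamma$ in a connected Lie group $L$. They go back to Auslander, Mostow and Wang; see \cite{BQ3,Geng} and \cite[Lemma 3.9]{Mostow}. Let $R$ be the largest closed amenable normal subgroup of $L$, so that $L/R$ is a product of non-compact simple groups with trivial centre.
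\begin{enumerate}[(F1)]
\item The image of $\Gamma$ in $L/R$ is a lattice, and $\Gamma\cap R$ is cocompact in $R$.
\item If $L$ has no non-trivial compact connected normal subgroup, then its nilradical $N$ is simply connected and $\Gamma\cap N$ is cocompact in $N$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{MainPos}(c)]
By Proposition \ref{Transfer} and Lemma \ref{Lie} it suffices to consider a stationary measure $\lambda$ on $Y$, where $H$ is a connected Lie group. Write $R=R_G\times R_H$. By (F1), $Y':=R\backslash Y$ is a parameter space for $G/R_G$. The image of $\mu$ in $G/R_G$ has finite first moment. In the adjoint representation it generates a group whose Zariski closure is Zariski connected and semisimple without compact factors.

Under these hypotheses, \cite[Theorem C]{BdS} states that for every $y\in Y'$ the averages $\frac1n\sum_{k<n}\mu^{*k}*\delta_y$ converge to the invariant probability measure on a closed homogeneous subset whose stabilizer contains $\supp\mu$. By minimality this subset is $Y'$. Hence $\lambda$ projects to $m_{Y'}$. Since $G$ is reductive, it acts on the Lie algebra of $R$ through a compact group. Lemma \ref{Smooth}(ii) with $A=R$ completes the proof.
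\end{proof}

\section{Unique stationarity for connected amenable groups}\label{SecAmenable}

By Proposition \ref{Transfer}, case (d) of Theorem \ref{MainPos} amounts to the following statement.

\begin{theorem}[Parameter spaces of amenable groups]\label{ThmAmenable}
Every parameter space of a connected amenable lcsc group $G$ is uniquely $\mu$-stationary for every adapted $\mu$.
\end{theorem}

\subsection{Harmonic functions and their eigenvalues}
Let $\mu$ be a probability measure on a Lie group $Q$. Equip $\Omega:=Q^{\mathbb N}$ with the measure $\mu^{\otimes\mathbb N}$ and the shift $T$. For $\omega=(g_1,g_2,\dots)\in\Omega$ put $p_n:=g_1\cdots g_n$. We call $f\in L^\infty(Q)$ \emph{harmonic} if $f(x)=\int f(xg)\,d\mu(g)$ almost everywhere. By the martingale convergence theorem, the formulas
\begin{equation}\label{Poisson}
F(x,\omega)=\lim_{n\to\infty}f(xp_n),\qquad f(x)=\bE F(x,\cdot)
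\end{equation}
define a bijection between the harmonic functions and
\[
\cB(Q):=\{F\in L^\infty(Q\times\Omega)\mid F(x,\omega)=F(xg_1,T\omega)\text{ a.e.}\}.
\]
This is a weak-$*$ closed algebra, stable under complex conjugation. The bijection commutes with the left translations $(s.F)(x,\omega):=F(s^{-1}x,\omega)$, and $s\mapsto s.F$ is continuous for local convergence in measure.

Let $N$ be a closed, connected, simply connected nilpotent normal subgroup of $Q$. We denote by $\widehat N$ the vector space of continuous homomorphisms $N\to\R$, on which $Q$ acts by $(g\chi)(v):=\chi(g^{-1}vg)$. We call $\chi\in\widehat N$ an \emph{eigenvalue} in $\cB(Q)$ if there is a non-zero $F\in\cB(Q)$ with $v.F=\ee(\chi(v))F$ for all $v\in N$. In this case $g.F$ has eigenvalue $g\chi$.

The proof of Theorem \ref{ThmAmenable} has two ingredients. Connectedness of $G$ is essential in the first.

\begin{proposition}[Eigenvalues can be contracted]\label{Contract}
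Let $\mu$ be an adapted measure on a connected Lie group $G$, and let $N<G$ be as above with $G/N\cong\R^r\times K$, where $K$ is compact. If $\chi\in\widehat N$ is an eigenvalue in $\cB(G)$, then $0\in\overline{G\chi}$.
\end{proposition}

\begin{lemma}[Reduction to eigenvalues]\label{Parry}
Let $\mu$ be any probability measure on a Lie group $L$. Let $M<L$ be closed, connected, simply connected, nilpotent and normal, and let $\Delta<M$ be a lattice. Suppose that no non-zero $\chi\in\widehat M$ with $\chi(\Delta)\subset\Q$ is an eigenvalue in $\cB(L)$. Then every left-$\Delta$-invariant harmonic function on $L$ is left-$M$-invariant.
\end{lemma}

We deduce the theorem before proving these two statements. We use Malcev's theory of lattices in nilpotent groups freely \cite[Chapter II]{Raghunathan}.

\begin{proof}[Proof of Theorem \ref{ThmAmenable}]
\emph{Step 1: Reductions.} By Lemma \ref{Lie} we may assume that $L:=G\times H$ is a connected Lie group. Since $G\subset R$, the image of $\Gamma$ in $L/R$ is dense. It is also discrete by (F1). Thus $L=R$ is amenable and $\Gamma$ is cocompact.

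Let $C=C_G\times C_H$ be the largest compact connected normal subgroup of $L$. The identity component of the automorphism group of $C$ is compact, so $C$ has small neighbourhoods invariant under conjugation by $G$. By Lemma \ref{Smooth}(ii) we may replace $Y$ by $C\backslash Y$ and assume that $C$ is trivial. Then (F2) applies to the nilradical $N=N_G\times N_H$. The Lie algebra of $G/N_G$ is reductive, and its semisimple part is compact by amenability. Hence $G/N_G\cong\R^r\times K$ with $K$ compact.

Call a closed connected subgroup of $N$ \emph{rational} if it meets $\Gamma$ in a lattice. Intersections of rational subgroups are rational, so there is a smallest rational subgroup $M$ containing $N_G$. It has the form $M=N_G\times M_H$ with $M_H<N_H$. It is normalized by $G$ and by $\Gamma$, hence by $L=\overline{G\Gamma}$. Put $\Delta:=\Gamma\cap M$.

\emph{Step 2: There are no rational eigenvalues.} Regard $\mu$ as a measure on $L$. Let
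\[
\chi=(\chi_G,\chi_H)\in\widehat M=\widehat{N_G}\oplus\widehat{M_H}
\]
be an eigenvalue in $\cB(L)$ with $\chi(\Delta)\subset\Q$. Restricting an eigenfunction to a suitable slice $G\times\{h\}$, we see that $\chi_G$ is an eigenvalue in $\cB(G)$. By Proposition \ref{Contract}, $(0,\chi_H)\in\overline{G\chi}$.

For some integer $q\geq1$, the orbit $\Gamma\chi$ is contained in the discrete subgroup $\{\eta\in\widehat M\mid q\eta(\Delta)\subset\Z\}$. As $\Gamma$ is cocompact, $L\chi$ is closed. So $(0,\chi_H)\in L\chi$, and since $L$ preserves both summands, $\chi_G=0$. Now $\ker\chi$ is a rational subgroup containing $N_G$, whence $\chi=0$. Thus the conclusion of Lemma \ref{Parry} holds.

\emph{Step 3: Induction along the central series.} Let $M_1:=M$ and $M_{j+1}:=[M,M_j]$. These groups are rational and normal in $L$. We show by induction that $M_j\backslash Y$ is uniquely $\mu$-stationary; for large $j$ this space is $Y$. The space $M_1\backslash Y$ is a parameter space for $\R^r\times K$, so the case $j=1$ follows from Lemma \ref{Smooth}(iii).

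Let $\lambda$ be a stationary measure on $M_{j+1}\backslash Y=L'/\Gamma'$, where $L':=L/M_{j+1}$ and $\Gamma'$ is the image of $\Gamma$. Lift $\lambda$ to a right-$\Gamma'$-invariant Radon measure $\tilde\lambda$ on $L'$. It satisfies $\mu*\tilde\lambda=\tilde\lambda$. Put $V:=M_j/M_{j+1}$. The right translate $\tilde\lambda v$ by $v\in V$ depends only on the image of $v$ in the torus $\mathbb T:=V/(V\cap\Gamma')$. It is right-$\Delta$-invariant, because $V$ is central in $M/M_{j+1}$. The average $\int_{\mathbb T}\tilde\lambda v\,dv$ depends only on the image of $\lambda$ in $M_j\backslash Y$. By induction it is the Haar measure $m_{L'}$ which lifts $m_{L'/\Gamma'}$.

Let $\rho$ be a continuous probability density on $\mathbb T$. Then
\[
\tilde\lambda_\rho:=\int_{\mathbb T}\rho(v)\,\tilde\lambda v\,dv\ \le\ \|\rho\|_\infty\,m_{L'}.
\]
So $\tilde\lambda_\rho$ has a bounded density $\Phi$, and $x\mapsto\Phi(x^{-1})$ defines a left-$\Delta$-invariant harmonic function on $L$. By Step 2 this function is left-$M$-invariant. Hence $\tilde\lambda_\rho$ is right-$V$-invariant and equals its own average over $\mathbb T$, which is $m_{L'}$. Letting $\rho$ approach the point mass at the identity, we obtain $\tilde\lambda=m_{L'}$.
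\end{proof}

\subsection{The proof of Proposition \ref{Contract}}
We need a Choquet--Deny theorem for singular measures. The connected Lie groups for which such a theorem holds are classified in \cite{BF}. The following special case has a short direct proof.

\begin{lemma}\label{CD}
Let $Q$ be a connected Lie group such that $D:=\overline{[Q,Q]}$ is compact, and let $\mu$ be adapted. Then every harmonic function $f\in L^\infty(Q)$ is constant.
\end{lemma}

\begin{proof}
After convolving on the left we may assume that $f$ is continuous. Define $u:Q\to L^2(D)$ by $u(x)(d):=f(dx)$. For $c\in D$ we have $u(cx)=R_cu(x)$, where $R_c$ is right translation. The bounded martingale $u(p_n)$ converges almost surely to some $u_\infty$. By orthogonality of its increments,
\[
\bE\int\sum_n\|u(p_na)-u(p_n)\|^2\,d\mu^{*m}(a)\le m\|f\|_\infty^2\qquad(m\geq1).
\]
So for almost every $\omega$, all $i,j\geq1$ and $\mu^{*i}\otimes\mu^{*j}$-almost all $(a,b)$, both $u(p_nab)$ and $u(p_nba)$ tend to $u_\infty$.

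Fix such an $\omega$. Since $Q$ is connected, it acts on $D$ through a compact group of automorphisms. Along a subsequence, conjugation by $p_n$ therefore converges to an automorphism $\alpha$ of $D$. The identity
\[
u(p_nab)=R_{p_n[a,b]p_n^{-1}}\,u(p_nba)
\]
shows that $u_\infty$ is fixed by $\alpha([a,b])$. By continuity this holds for all $a,b$ in the semigroup $S$ generated by $\supp\mu$.

Let $D'<D$ be the closed subgroup generated by $\{[a,b]\mid a,b\in S\}$. For $s\in S$ we have $s[a,b]s^{-1}=[sa,b][s,b]^{-1}$, so $sD's^{-1}\subset D'$. Equality holds because $D'$ is a compact Lie group. As $\mu$ is adapted, $D'$ is normal and $Q/D'$ is abelian, so $D'=D$. Thus $u_\infty$ is almost surely a constant function on $D$, and so is $u(e)=\bE u_\infty$. Applying this to the left translates of $f$, we see that $f$ descends to the abelian group $Q/D$. It is constant by the theorem of Choquet and Deny \cite{CD}.
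\end{proof}

\begin{proof}[Proof of Proposition \ref{Contract}]
By Lemma \ref{CD} for $G/N$, the $N$-invariant elements of $\cB(G)$ are constant. Hence each eigenvalue $\eta$ has an eigenfunction $F_\eta$ of modulus one, unique up to a scalar, and the eigenvalues form a $G$-invariant subgroup $\Sigma<\widehat N$. Let $f_\eta$ be the harmonic function corresponding to $F_\eta$. The functions
\[
D_\eta(x,\omega,\omega'):=F_\eta(x,\omega)\overline{F_\eta(x,\omega')}
\]
on $G\times\Omega^2$ do not depend on the choice of scalars. They satisfy $D_{\eta+\eta'}=D_\eta D_{\eta'}$ and $g.D_\eta=D_{g\eta}$.

\emph{Step 1: A vector space of eigenvalues.} Let $E$ be the span of $\{g\chi-\chi\mid g\in G\}$. It is $G$-invariant. Since $G$ is connected, $E$ is spanned by the tangent spaces of the orbit $G\chi$. For some $m$, the map
\[
G^m\to E,\qquad(s_1,\dots,s_m)\mapsto\eta=\sum_i(s_i\chi-\chi)
\]
is therefore a submersion at some point, and has a continuous section over a non-empty open subset of $E$. Its values lie in $\Sigma$, and $D_\eta=\prod_i(s_i.D_\chi)\overline{D_\chi}$. It follows that $E\subset\Sigma$, and that the homomorphism $\eta\mapsto D_\eta$ is continuous on $E$ for local convergence in measure.

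By Stone's theorem there is an essentially unique measurable map $\delta:G\times\Omega^2\to E^*$ with $D_\eta=\ee(\langle\eta,\delta\rangle)$ for all $\eta\in E$. Let $G$ act on $E^*$ by the contragredient representation. Uniqueness gives $\delta(gx,\cdot)=g\delta(x,\cdot)$ almost everywhere, for each $g$. Thus $\delta(x,\cdot)=x\zeta$ for a random vector $\zeta:\Omega^2\to E^*$. Let $\psi(\eta):=\bE\,\ee(\langle\eta,\zeta\rangle)$ be its characteristic function. By \eqref{Poisson}, for every $\eta\in E$,
\begin{equation}\label{psi}
|f_\eta(x)|^2=\psi(x^{-1}\eta)\quad\text{for almost all }x\in G.
\end{equation}

\emph{Step 2: The vector $\zeta$ is non-degenerate.} Since $\psi$ is continuous, \eqref{psi} and Jensen's inequality give
\[
0\le\psi(\eta)\le\int\psi(g^{-1}\eta)\,d\mu(g)\le1\qquad(\eta\in E).
\]
Hence the subspace
\[
E_0:=\{\eta\in E\mid\langle\eta,\zeta\rangle=0\text{ a.s.}\}=\{\eta\in E\mid\psi(t\eta)=1\text{ for all }t\in\R\}
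\]
is preserved by $g^{-1}$ for all $g\in\supp\mu$, and so by $G$. If $\eta\in E_0$, then $|f_\eta|=1$ by \eqref{psi}. By harmonicity and strict convexity, $f_\eta$ is then fixed under right translation by $\mu$-almost every element. Thus $f_\eta$ is constant and $\eta=0$. We conclude that $E_0=\{0\}$.

\emph{Step 3: The random walk contracts $E$.} The action of $G$ on $E$ factors through $\R^r\times K$. Fix a $K$-invariant Euclidean norm on $E$. Since $|F_\eta|=1$, we infer from \eqref{Poisson} and \eqref{psi} that $\psi(p_n^{-1}x^{-1}\eta)\to1$ for every $\eta\in E$ and almost all $(x,\omega)$. By Fubini's theorem we can fix a single path $(p_n)$ such that $\psi(p_n^{-1}\eta)\to1$ for Lebesgue-almost all $\eta\in E$. Then
\[
\int_{\Omega^2}\exp(-\pi\|p_n\zeta\|^2)=\int_E\psi(p_n^{-1}\eta)\exp(-\pi\|\eta\|^2)\,d\eta\ \longrightarrow\ 1.
\]
Along a subsequence, $p_n\zeta\to0$ almost surely. The vectors of $E^*$ which tend to $0$ along this subsequence form a subspace, and by Step 2 this subspace is $E^*$. Hence $\|p_n^{-1}|_E\|<1$ for some $n$.

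\emph{Step 4: Conclusion.} Let $a$ be the $\R^r$-component of the image of this $p_n^{-1}$ in $G/N$. It acts on the affine space $\chi+E$ as a strict contraction. Its unique fixed point $\chi_0$ is fixed by $G$, because $a$ is central in $G/N$. Moreover $\chi_0\in\chi+E\subset\Sigma$. The function $f_{\chi_0}$ descends to the quotient of $G$ by the closed normal subgroup $\chi_0^{-1}(\Z)$. This quotient is an extension of $\R^r\times K$ by a compact group, so $f_{\chi_0}$ is constant by Lemma \ref{CD}. Thus $\chi_0=0$ and $a^k\chi\to0$.
\end{proof}

\subsection{The proof of Lemma \ref{Parry}}

\begin{proof}[Proof of Lemma \ref{Parry}]
Let $(M_j)$ be the descending central series, with $M_1=M$. We prove by induction on $j$ that for every finite index subgroup $\Delta'<\Delta$, every $F\in\cB(L)$ fixed by $\Delta'M_j$ is fixed by $M$. This is trivial for $j=1$, and for large $j$ it gives the lemma.

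Let $F$ be fixed by $\Delta'M_{j+1}$. The torus $M_j/(\Delta'\cap M_j)M_{j+1}$ acts on the space of such functions. It suffices to show that the non-trivial Fourier components of $F$ vanish, for then $F$ is fixed by $\Delta'M_j$. So suppose that $F\ne0$ and $v.F=\theta(v)F$ for all $v\in M_j$, where $\theta$ is a unitary character of this torus. We must show that $\theta=1$. For $j=1$ this is the hypothesis.

For $j\geq2$, the map $(\gamma,u)\mapsto\theta([\gamma,u])$ is a bicharacter of $M\times M_{j-1}$. It has the form $\ee(B(\log\gamma,\log u))$ with $B$ real bilinear, and it is trivial on $\Delta'\times(\Delta'\cap M_{j-1})$. For $u\in M_{j-1}$ the function $F_u:=(u.F)\overline F\in\cB(L)$ is fixed by $M_j$, and
\[
\gamma.F_u=\theta([\gamma,u])\,F_u\qquad(\gamma\in\Delta').
\]
If a positive power of $u$ lies in $\Delta'$, then the character $\theta([\,\cdot\,,u])$ of $\Delta'$ has finite order. The induction hypothesis, applied to its kernel, shows that $F_u$ is fixed by $M$. Such $u$ are dense in $M_{j-1}$, so $F_u$ is fixed by $M$ for all $u$.

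For $u$ close to $e$ we have $F_u\neq0$, and hence $\theta([\gamma,u])=1$ for all $\gamma\in\Delta'$. Thus $B(\log\gamma,\cdot)=0$ for all $\gamma\in\Delta'$. As $\log\Delta'$ spans the Lie algebra of $M$, we get $B=0$. So $\theta$ is trivial on $[M,M_{j-1}]=M_j$.
\end{proof}

The proof of Theorem \ref{MainPos} is now complete.

\section{Non-invariant stationary measures for non-amenable groups}\label{SecNonAmenable}

\subsection{Statement and first reductions}

\begin{theorem}[Parameter spaces of non-amenable groups]\label{ThmNonAmenable}
Let $Y$ be a parameter space for a connected non-amenable lcsc group $G$. There is a dense sequence $(b_k)$ in $G$ such that $Y$ is not uniquely stationary for
\begin{equation}\label{mu}
\mu:=\sum_{k\geq1}\frac{1}{2k(k+1)}\big(\delta_{b_k}+\delta_{b_k^{-1}}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{MainNeg}]
The measure \eqref{mu} is symmetric and has full support and finite entropy. By Proposition \ref{Transfer} there is a $\mu$-stationary measure $\nu'\ne\nu$ on $X^\times$. Let $\nu_a'$ be its absolutely continuous part with respect to $\nu$. Since $\nu$ is invariant, $\mu*\nu_a'\le\nu_a'$, and equality holds because the masses agree. Since $\nu$ is ergodic, the proof of Lemma \ref{Smooth}(i) shows that $\nu_a'$ is a multiple of $\nu$. So the singular part of $\nu'$ is non-zero, and its normalization is stationary.

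If this measure had atoms, then those of maximal mass would form a finite set invariant under all $b_k$, and hence under $G$. The uniform measure on this set would equal $\nu$, contradicting singularity.
\end{proof}

We begin the proof of Theorem \ref{ThmNonAmenable} by simplifying $Y$. By Lemma \ref{Lie} and (F1), $Y$ maps properly onto a parameter space $Y'=(G'\times H')/\Gamma'$, where $G'$ is a non-trivial quotient of $G$ and $G'\times H'$ is a product of non-compact simple Lie groups with trivial centre. Let $S$ be a simple factor of $G'$. By \cite[Chapter V]{Raghunathan} we can write $G'\times H'=L_1\times L_2$ with $S\subset L_1$, in such a way that $\Gamma'$ projects to lattices $\Gamma_i<L_i$ and $\Gamma_1$ is irreducible. Here $L_2$ may be trivial. Then $Y'$ is a finite cover of $L_1/\Gamma_1\times L_2/\Gamma_2$. Given a non-invariant stationary measure on the first factor, its product with Haar measure lifts to a non-invariant stationary measure on $Y$ by Lemma \ref{Lift}.

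We may therefore change notation and work in the following setting.
\begin{itemize}
\item $Y=L/\Gamma$, where $\Gamma$ is a lattice in a connected Lie group $L$.
\item $S$ is a non-compact simple direct factor of $L$ with trivial centre, and it acts minimally on $Y$.
\item $G$ acts on $Y$ through a continuous homomorphism $G\to L$ whose image contains $S$.
\end{itemize}
We write $\pi$ for the projection $L\to S$, and also for the resulting open homomorphism $G\to S$. For a word $w$ in the free group $\mathbb F_k$ and $b\in G^k$, we denote by $w(b)\in G$ the value of $w$ at $b$.

\begin{lemma}[Two-sided compression]\label{Compress}
For every $k\geq1$, a dense set of $b\in G^k$ has the following property. For all $w_1,\dots,w_m\in\mathbb F_k$ and every non-empty open $U\subset Y$, there is $c\in G$ such that
\[
c\,w_i(b)y_0\in U\quad\text{and}\quad c^{-1}w_i(b)y_0\in U\qquad(1\le i\le m).
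\]
\end{lemma}

The proof is given in Subsection \ref{SubsecCompress}.

\subsection{Construction of the random walk}

\begin{proof}[Proof of Theorem \ref{ThmNonAmenable}]
Fix a complete metric $d$ on $Y$ and a base $(O_j)_{j\geq1}$ of non-empty open subsets of $G$. Consider the following open condition $(*_k)$ on $(b_1,\dots,b_k)\in G^k$. If $k=j^2$ is a square, it requires that $b_k\in O_j$. Otherwise it requires that
\begin{equation}\label{Reset}
d\big(w(b)\,b_k^{\pm1}\,w'(b)\,y_0,\ w(b)\,y_0\big)<2^{-k}
\end{equation}
for both signs and all $w,w'\in\mathbb F_{k-1}$ of length at most $k^3$, where $b=(b_1,\dots,b_{k-1})$.

\emph{Step 1: Choice of the sequence.} We construct non-empty relatively compact open sets $\cO_k\subset G^k$ such that $\overline{\cO_k}\subset\cO_{k-1}\times G$ and $(*_k)$ holds on $\overline{\cO_k}$. Here $\cO_0$ is a point. Since $(*_k)$ is open, it suffices to find one point of $\cO_{k-1}\times G$ which satisfies it. This is clear if $k$ is a square. Otherwise choose $b\in\cO_{k-1}$ as in Lemma \ref{Compress}. Apply that lemma to the words of length at most $k^3$ and to the neighbourhood
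\[
U:=\{y\in Y\mid d(w(b)y,w(b)y_0)<2^{-k}\text{ for all }w\text{ of length at most }k^3\}
\]
of $y_0$. Then $(b,c)$ satisfies $(*_k)$.

The inverse limit of the non-empty compact sets $\overline{\cO_k}$ is non-empty. So there is a sequence $(b_k)$ satisfying every $(*_k)$. It is dense in $G$.

\emph{Step 2: Records.} Let $\omega=(\ell_n,\varepsilon_n)_{n\geq1}$ consist of independent random variables, where $\bP(\ell_n\geq k)=1/k$ for integers $k\geq1$ and the $\varepsilon_n$ are uniform signs. The elements $g_n:=b_{\ell_n}^{\varepsilon_n}$ are independent with law \eqref{mu}. Put
\[
\tau_k:=\min\{n\mid\ell_n\geq k\},\qquad r_k:=|\{n<\tau_{k+1}\mid\ell_n=k\}|.
\]
We have $\bP(\ell_n=k\mid\ell_n\geq k)=1/(k+1)$ and $\bE\tau_{k+1}=k+1$. Therefore
\[
\bP(r_k\geq1)=\frac1{k+1},\qquad\bP(r_k\geq2)=\frac1{(k+1)^2},\qquad\bP(\tau_{k+1}>k^3)\le\frac{k+1}{k^3}.
\]
The first quantity is summable over the squares, and the other two are summable over all $k$. By the Borel--Cantelli lemma, almost surely all large $k$ satisfy
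\begin{equation}\label{Good}
\tau_{k+1}\le k^3,\qquad r_k\le1,\qquad r_k=0\text{ if }k\text{ is a square}.
\end{equation}

\emph{Step 3: The limit point.} Put $\xi_k:=g_1\cdots g_{\tau_k-1}y_0$ and suppose that \eqref{Good} holds. If $r_k=0$, then $\tau_{k+1}=\tau_k$ and $\xi_{k+1}=\xi_k$. If $r_k=1$, then $k$ is not a square, and
\[
\xi_k=w(b)y_0,\qquad\xi_{k+1}=w(b)\,b_k^{\pm1}\,w'(b)y_0
\]
for words $w,w'\in\mathbb F_{k-1}$ of length at most $k^3$. In both cases $d(\xi_k,\xi_{k+1})<2^{-k}$, by \eqref{Reset}. Hence $\xi_k$ converges almost surely to a point $\xi(\omega)\in Y$.

Let $T$ be the shift. For $k>\ell_1$ we have $\xi_k(\omega)=g_1\xi_k(T\omega)$. So $\xi(\omega)=g_1\xi(T\omega)$ almost surely, and the law $\lambda$ of $\xi$ is $\mu$-stationary.

The conditional law of $\xi$ given the first $n$ coordinates of $\omega$ is $g_1\cdots g_n\lambda$. If $\lambda$ were $G$-invariant, then $\xi$ would be independent of these coordinates for every $n$, and hence almost surely constant. Its value would be a fixed point of $S$ in $Y$, contradicting minimality. Thus $\lambda$ is not invariant.
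\end{proof}

\subsection{The proof of the compression lemma}\label{SubsecCompress}
We use the following two results. In both, $\Lambda$ is a lattice in a connected Lie group $Q$, $z\in Q/\Lambda$, and $S<Q$ is a connected non-compact simple Lie subgroup.
\begin{itemize}
\item (Ratner \cite{Ratner}.) There is a closed connected subgroup $J$ with $S\subset J\subset Q$ such that $\overline{Sz}=Jz$ and the stabilizer $J_z$ is a lattice in $J$.
\item (Shah \cite{Shah}.) Suppose that $Sz$ is dense. Let $a\in S$ be such that $\Ad a$ is semisimple and generates an unbounded group. Let $B$ be a non-empty open subset of $\{u\in S\mid a^{-n}ua^n\to e\}$. Then $\bigcup_ia^{n_i}Bz$ is dense for every sequence $n_i\to\infty$. Equivalently, every non-empty open set meets $a^nBz$ for all large $n$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{Compress}]
\emph{Step 1: Generic tuples.} Let $\Gamma_S:=\pi(\Gamma)$. Let $\mathcal C$ be the set of $s\in S$ for which $\Gamma_S\cap s\Gamma_Ss^{-1}$ has trivial centralizer in $S$. The centralizer of a subset of $S$ depends only on its linear span in the adjoint representation. So for $s\in\mathcal C$, some finite set $D\subset\Gamma_S\cap s\Gamma_Ss^{-1}$ has trivial centralizer, and $s$ is determined by the map $D\to\Gamma_S$, $\gamma\mapsto s^{-1}\gamma s$. Thus $\mathcal C$ is countable.

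Since $S$ contains non-abelian free subgroups, every $w\in\mathbb F_k\setminus\{e\}$ defines a non-constant analytic map $S^k\to S$. Its fibres are nowhere dense. By Baire's theorem and openness of $\pi$, a dense set of $b\in G^k$ satisfies
\begin{equation}\label{Generic}
\pi(w(b))\notin\mathcal C\quad\text{for all }w\in\mathbb F_k\setminus\{e\}.
\end{equation}
Fix such a $b$ and distinct words $w_1,\dots,w_m$. Put $s_i:=\pi(w_i(b))$ and
\[
z:=(w_1(b)y_0,\dots,w_m(b)y_0)\in Y^m.
\]

\emph{Step 2: The diagonal orbit $Sz$ is dense in $Y^m$.} Write $\overline{Sz}=Jz$ with $J<L^m$ as in Ratner's theorem. Let $\mathfrak j$ and $\mathfrak s$ be the Lie algebras of $J$ and $S$. As a module over the diagonal copy of $\mathfrak s$, the Lie algebra of $L^m$ is the sum of $\mathfrak s^m$, which has no invariant vectors, and a trivial module. The submodule $\mathfrak j$ therefore contains its projection $\mathfrak j_S$ to $\mathfrak s^m$.

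For $i\neq j$, the image of $\mathfrak j_S$ in the coordinates $(i,j)$ is a subalgebra of $\mathfrak s\oplus\mathfrak s$ containing the diagonal. As $\mathfrak s$ is simple, it is either the diagonal or everything. Suppose that it is the diagonal. Then the $i$-th and $j$-th projections $J\to S$ are one and the same surjective homomorphism $\vartheta$, and
\[
\vartheta(J_z)\subset s_i\Gamma_Ss_i^{-1}\cap s_j\Gamma_Ss_j^{-1}.
\]
The space $S/\overline{\vartheta(J_z)}$ is an equivariant image of $J/J_z$, so it carries an invariant probability measure. By the Borel density theorem \cite[Chapter V]{Raghunathan}, $\vartheta(J_z)$ has trivial centralizer in $S$. Hence $s_i^{-1}s_j\in\mathcal C$, contrary to \eqref{Generic}.

So $\mathfrak j_S$ surjects onto every pair of coordinates. Fix $i$. For each $j\neq i$, the algebra $\mathfrak j_S$ contains elements with vanishing $j$-th coordinate and arbitrary $i$-th coordinate. Taking iterated brackets of such elements and using $[\mathfrak s,\mathfrak s]=\mathfrak s$, we see that $\mathfrak j_S$ contains the $i$-th copy of $\mathfrak s$. Thus $J\supset S^m$. As $S^m$ acts minimally on $Y^m$, the closed set $Jz$ is all of $Y^m$.

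\emph{Step 3: Compression in both directions.} Choose a non-empty open set $O\subset Y^m$ and a symmetric identity neighbourhood $V\subset S$ with $VO\subset U^m$. Let $a\neq e$ lie in a connected split torus of $S$. Apply Shah's theorem to $a$ and to $a^{-1}$. For large $n$ we obtain $u,v\in V$ with $a^nuz\in O$ and $a^{-n}vz\in O$. The element $c:=v^{-1}a^nu$ satisfies
\[
cz\in v^{-1}O\subset U^m\qquad\text{and}\qquad c^{-1}z=u^{-1}a^{-n}vz\in u^{-1}O\subset U^m.
\]
Any preimage of $c$ under $G\to L$ has the required property.
\end{proof}

\end{document}
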